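\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\U{\mathcal{U}}
\newcommand\F{\mathcal{F}}
\newcommand\D{\mathcal{D}}
\newcommand\St{\mathcal{S}}
\newcommand\eps{\varepsilon}
\newcommand\jp[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Spikes or diffusion waves]{Spikes or diffusion waves:\\ a classification for aggregation models\\ with logarithmic tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $u_t=\Delta u-\nabla\cdot(u\nabla K*u)$ in $\R^d$, $d\ge1$, with an even Lipschitz kernel which behaves like $-\chi\log|x|$ at infinity and is otherwise arbitrary. We classify the large time behavior of all nonnegative solutions with finite mass $M$ and finite second moment. If $\chi M\ne2d$, then either the solution converges to a unique self-similar diffusion wave, or its whole mass gathers in one spike which approaches the set of stationary solutions. The mass is never shared between a spike and a wave. There are two sharp critical masses: only waves occur for $\chi M\le d$, only spikes occur for $\chi M>2d$, and in between both may occur for the same kernel. At $\chi M=2d$ the only further possibility is a slowly spreading conformal profile. For a class of kernels containing the usual regularizations of the planar Keller--Segel model, the limit is unique for every mass.
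\end{abstract}

\maketitle

\section{Introduction}

We determine what happens, as $t\to\infty$, to nonnegative solutions of the Cauchy problem
\begin{align}
&u_t=\Delta u-\nabla\cdot(u\,\nabla K*u)\quad\text{for } x\in\R^d,\ t>0,\label{eq}\\
&u(x,0)=u_0(x)\quad\text{for } x\in\R^d.\label{ini}
\end{align}
Here $u$ is a density of cells or particles which diffuse and interact through the potential $K$. Its mass $M=\int u\,dx$ is conserved. Two kinds of behavior compete in such models. The population may spread in a self-similar way, as a \emph{diffusion wave}, or it may gather in a \emph{spike}. The basic problem is to decide which of them occurs, and whether anything else can.

Karch and Suzuki \cite{KS} studied this problem for $d=1$ and $K'\in L^1(\R)$. They proved that decaying solutions are asymptotically self-similar, that small solutions decay, and that some large ones concentrate for a while. The fate of the latter was left open. Ca\~nizo, Carrillo and Schonbek \cite{CCS} obtained convergence to the heat kernel in all dimensions under smallness conditions. Carrillo, G\'omez-Castro, Yao and Zeng \cite{CGYZ} removed the smallness for even bounded kernels with suitably decaying derivatives. Recently, Karch and Soga \cite{KSo} obtained Gaussian and self-similar asymptotics for regular kernels and for repulsive ones. In all these asymptotic results the diffusion wave prevails.

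A spike can last only if the attraction has a longer range, and the borderline is $K(x)\approx-\chi\log|x|$ for large $|x|$. This case is singled out in \cite{CGYZ} as the limit of the heat kernel regime. Carrillo, Delgadino and Patacchini \cite{CDP} showed that the free energy then has minimizers for $\chi M>2d$, and is unbounded below for $\chi M<2d$.

The dynamics at this borderline has been studied mainly for the exact kernel $-\chi\log|x|$, which for $d=2$ gives the Keller--Segel system. See \cite{BDP,CPS} for the critical mass $2d/\chi$, \cite{BDP,BCC,CC} for self-similar asymptotics in dimensions one and two, and \cite{BC} for planar solutions of critical mass. The exact kernel is scale invariant, and supercritical solutions blow up instead of forming a stationary spike. If $K$ is logarithmic only at infinity, then spikes and waves are both available, sometimes for the same mass. One could imagine that a part of the mass stays in a spike while the rest spreads, or that a solution alternates between the two regimes.

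We prove that, for $\chi M\ne2d$, neither of these things happens. We also identify the waves, find the sharp ranges of mass for both regimes, and describe the critical case. The results hold in every dimension, with no smallness assumption, no radial symmetry, and no sign condition on the interaction.

\subsection*{Notation}
The norm of $L^p(\R^d)$ is $\|\cdot\|_p$, and $[f]$ is the H\"older seminorm of exponent $1/2$. We write $\jp{x}=(1+|x|^2)^{1/2}$ and $f(B)=\int_Bf\,dx$, and we abbreviate $\iint F(x,y)f(x)f(y)\,dxdy$ to $\iint F\,ff$. The Fisher information is $I(f)=4\|\nabla\sqrt f\|_2^2$. Positive constants $c,C$ may change from line to line. They may depend on $d$, $K$ and the initial datum, but not on $x$ or $t$.

\section{Results and comments}

We assume that, for some $\chi\in\R$,
\begin{align}
&K(-x)=K(x),\qquad \nabla K\in L^\infty(\R^d),\label{K1}\\
&|x|\,\Big|\nabla K(x)+\chi\frac{x}{|x|^2}\Big|\to0\quad\text{as } |x|\to\infty.\label{K2}
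\end{align}
At the two critical masses, and only there, we need a little more:
\begin{equation}\label{K3}
K+\chi\log\jp{x}\in L^\infty(\R^d)\quad\text{if } \chi M\in\{d,2d\}.
\end{equation}
The initial datum satisfies
\begin{equation}\label{u0}
0\le u_0\in L^\infty(\R^d),\qquad \int u_0\,dx=M>0,\qquad\int|x|^2u_0\,dx<\infty.
\end{equation}
These assumptions are in force throughout the paper. Problem \eqref{eq}--\eqref{ini} then has a unique global solution, along which the free energy
\[
E(f)=\int f\log f\,dx-\frac12\iint K(x-y)\,ff
\]
is nonincreasing, see Section \ref{sec:ex}.

First, we introduce the asymptotic profiles. For $d=1$, convolution with $x/|x|^2$ is a principal value.

\begin{theorem}[Diffusion waves]\label{th:wave}
If $\chi M<2d$, there is exactly one function $U\ge0$ with mass $M$ and $I(U)<\infty$ such that
\begin{equation}\label{profile}
\nabla U+U\Big(\chi\frac{x}{|x|^2}*U+\frac x2\Big)=0.
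\end{equation}
It is positive and radial, and it has a Gaussian upper bound.
\end{theorem}

We put $\U(x,t)=t^{-d/2}U(x/\sqrt t)$. For $\chi=0$ this is $M$ times the heat kernel. Next, $\St_M$ denotes the set of stationary solutions of mass $M$, that is, of functions $S\ge0$ with
\[
\nabla S=S\,\nabla K*S,\qquad \int S\,dx=M,\qquad I(S)<\infty.
\]
Our main result is the following.

\begin{theorem}[Spike or wave]\label{th:main}
Let $\chi M\ne2d$. Every solution of \eqref{eq}--\eqref{ini} has exactly one of the following properties.
\begin{itemize}
\item[i.] \emph{It is a diffusion wave:} $\chi M<2d$ and, for every $p\in[1,\infty]$,
\begin{equation}\label{wave}
t^{\frac d2(1-\frac1p)}\|u(t)-\U(t)\|_p\to0\quad\text{as } t\to\infty.
\end{equation}
\item[ii.] \emph{It forms a spike:} every sequence $t_n\to\infty$ has a subsequence along which, for some $a_n\in\R^d$ and $S\in\St_M$,
\begin{equation}\label{spike}
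u(a_n+\cdot\,,t_n)\to S\quad\text{in } L^1(\R^d)\cap L^\infty(\R^d).
\end{equation}
\end{itemize}
The second case occurs if and only if $E(u(t))$ is bounded below.
\end{theorem}

The next theorem says how the outcome depends on the mass.

\begin{theorem}[Two critical masses]\label{th:mass}
\leavevmode
\begin{itemize}
\item[i.] If $\chi M\le d$, every solution is a diffusion wave.
\item[ii.] If $\chi M>2d$, every solution forms a spike.
\item[iii.] Let $d<\chi M<2d$. For every $K$, all data with sufficiently negative free energy produce diffusion waves, and such data exist. For some radially decreasing $K$, there are also solutions which form a spike.
\end{itemize}
\end{theorem}

At the upper critical mass, one more profile appears. Let $Q(x)=c\,(1+|x|^2)^{-d}$, with $c$ chosen so that $Q$ has mass $M$.

\begin{theorem}[Critical mass]\label{th:crit}
Let $\chi M=2d$. Every sequence $t_n\to\infty$ has a subsequence along which either \eqref{spike} holds, or
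\begin{equation}\label{bubble}
\lambda_n^d\,u(a_n+\lambda_n\,\cdot\,,t_n)\to Q\quad\text{in } L^1(\R^d)\cap L^\infty(\R^d)
\end{equation}
for some $a_n\in\R^d$ and $\lambda_n\to\infty$ with $\lambda_n=o(\sqrt{t_n})$.
\end{theorem}

Finally, under one monotonicity condition, the limit is determined by the mass alone.

\begin{theorem}[Monotone kernels]\label{th:mono}
Assume, in addition, that $K$ is radial and that $\eta(r)=-r\,\partial_rK(r)$ is continuous, positive and nondecreasing for $r>0$.
\begin{itemize}
\item[i.] If $\chi M<2d$, every solution satisfies \eqref{wave}.
\item[ii.] If $\chi M=2d$, there are $a(t)\in\R^d$ and $\lambda(t)\to\infty$, with $\lambda(t)=o(\sqrt t)$, such that $\lambda(t)^du(a(t)+\lambda(t)\,\cdot\,,t)\to Q$ in $L^1\cap L^\infty$.
\item[iii.] If $\chi M>2d$, then $\St_M$ consists of the translates of one radial function $S$, and $u(a(t)+\cdot\,,t)\to S$ in $L^1\cap L^\infty$ for suitable $a(t)\in\R^d$.
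\end{itemize}
\end{theorem}

\begin{rem}
For $d=2$ and $\chi=1/(2\pi)$, the two critical masses are $4\pi$ and $8\pi$. Thus a short-range modification of the Keller--Segel kernel can sustain a spike of any prescribed mass above $4\pi$, and of no smaller mass. Theorem \ref{th:mono} applies to $K=-\frac1{4\pi}\log(\eps^2+|x|^2)$, and to the Newtonian kernel convolved with a standard radial mollifier.
\end{rem}

\begin{rem}
The reason why the mass cannot split is the following. A stationary spike of mass $m$ has the tail $|x|^{-\chi m}$, so $\chi m\ge d$. On the other hand, spreading the remaining mass over a large distance $R$ costs the energy
\[
(M-m)\Big(\frac\chi2(M+m)-d\Big)\log R,
\]
which is then positive and large. Hence every spike which is able to exist also confines the rest of the population.
\end{rem}

\begin{rem}
For $\chi\le0$ our results overlap with \cite{CGYZ,KSo}. The new regime is the attractive one, $\chi>0$. The uniqueness in Theorem \ref{th:wave} is known for $d\le2$, see \cite{BCC,CC}, and we have not found it in the literature for $d\ge3$. We deduce it from Proposition \ref{prop:uniq}, which also yields the uniqueness of spikes in Theorem \ref{th:mono}. Uniqueness of stationary solutions for linear diffusion was asked about in \cite{DYY}, and this gives a positive answer for monotone kernels.
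\end{rem}

\begin{rem}
Several questions remain open. For general $K$, we do not prove that the limit $S$ in \eqref{spike} is independent of the subsequence, nor that the two options in Theorem \ref{th:crit} exclude each other. We do not control the position of the spike, and we give no rates of convergence. Our method uses the free energy, so it does not cover the kernels which are not even and lead to Burgers waves in \cite{KS}.
\end{rem}

\section{Existence and regularity of solutions}\label{sec:ex}

From now on we write $W=-K$, $V=\nabla W$ and $L(x)=\log\jp{x}$. By \eqref{K1} and \eqref{K2}, there is $A>0$ such that
\begin{equation}\label{V}
V(-z)=-V(z),\qquad |V(z)|\le A/|z|.
\end{equation}
The gradient of $W-\chi L$ is $o(1/|x|)$. The oscillation of this function on spheres centered at the origin is bounded (for $d=1$, because it is even). Integrating along rays, we get for each $\eps>0$
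\begin{equation}\label{Wlog}
\big|W(x)-W(y)-\chi(L(x)-L(y))\big|\le\eps|L(x)-L(y)|+C_\eps.
\end{equation}

The drift in \eqref{eq} is bounded by $M\|V\|_\infty$, so the existence theory is standard; see \cite[Sec.~2]{CGYZ}, where only the boundedness of $\nabla K$ matters. There is a unique global mild solution, which is bounded, smooth and positive for $t>0$, and has mass $M$. It satisfies $u_t+\nabla\cdot(uv)=0$ with $v=-\nabla\log u-V*u$. Put
\[
D(f)=\int f\,|\nabla\log f+V*f|^2\,dx,\qquad m_2(t)=\int|x|^2u(x,t)\,dx.
\]
Then $E(u(t))$ and $m_2(t)$ are locally absolutely continuous, and
\begin{align}
\frac d{dt}E(u(t))&=-D(u(t)),\label{energy}\\
m_2'(t)&=2\int u\,x\cdot v\,dx=2dM-\iint(x-y)\cdot V(x-y)\,uu.\label{virial}
\end{align}
In particular, $I(u(t))<\infty$ for almost every $t$, and $m_2(t)\le C(1+t)$.

We also use the usual smoothing estimate for the heat equation with a bounded drift, obtained by iterating the Duhamel formula. If $\|V*u(s)\|_\infty\le1/\ell$ for all $s\in[t-\ell^2,t]$, then
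\begin{equation}\label{smooth}
\ell^d\|u(t)\|_\infty+\ell^{d+1/2}[u(t)]\le C(d)M.
\end{equation}
Thus $\sup_{t\ge1}\|u(t)\|_\infty<\infty$.

The next two lemmas show that a solution is regular on every scale on which it carries little mass. For any field satisfying \eqref{V} we write
\[
V*f(x)=\frac12\int V(z)\big(f(x-z)-f(x+z)\big)\,dz.
\]

\begin{lemma}\label{lem:force}
Let $V$ be any field satisfying \eqref{V}, and let $f\ge0$ have mass at most $M$ and $I(f)<\infty$. For all $x\in\R^d$ and $r>0$,
\begin{equation}\label{near}
\frac12\int_{|z|<r}|V(z)|\,|f(x-z)-f(x+z)|\,dz\le2A\big(f(B_r(x))\,I(f)\big)^{1/2}.
\end{equation}
In particular, $V*f$ is bounded. If $\sup_xf(B_r(x))\le(16A^2M)^{-1}$, then
\begin{equation}\label{ID}
I(f)\le C\big(D(f)+r^{-2}\big),\qquad C=C(A,M).
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\sqrt f$. The function $\phi(z)=g(x-z)-g(x+z)$ is odd, so $\|\phi/|z|\|_2\le2\|\nabla\phi\|_2\le2\sqrt{I(f)}$. This is the Hardy inequality for $d=1$, and it follows from the Poincar\'e inequality on spheres for $d\ge2$. Since
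\[
f(x-z)-f(x+z)=\phi(z)\big(g(x-z)+g(x+z)\big),
\]
the Cauchy--Schwarz inequality gives \eqref{near}. The region $|z|\ge r$ contributes at most $AM/r$ to $V*f$. Under the smallness condition we obtain
\[
\sqrt{I(f)}\le\sqrt{D(f)}+\sqrt M\,\|V*f\|_\infty\le\sqrt{D(f)}+\tfrac12\sqrt{I(f)}+AM^{3/2}/r,
\]
which proves \eqref{ID}.
\end{proof}

\begin{lemma}\label{lem:reg}
There is $\eps_0>0$, depending only on $d,A,M$, with the following property. If $t\ge r^2$ and $\int_{B_r(x)}u(y,s)\,dy\le\eps_0$ for all $x\in\R^d$ and $s\in[t-r^2,t]$, then
\[
r^d\|u(t)\|_\infty+r^{d+1/2}[u(t)]\le C.
\]
\end{lemma}

\begin{proof}
Let $t_0=t-r^2$, and let $N<\infty$ be the maximum of $1$ and
\[
\sup_{t_0<s\le t}\sqrt{s-t_0}\,\|V*u(s)\|_\infty.
\]
For $s\in(t_0,t]$ put $\ell=\sqrt{s-t_0}/(2N)$. The drift is bounded by $1/\ell$ on $[s-\ell^2,s]$, so \eqref{smooth} holds at time $s$. Splitting the convolution at $|z|=\delta\ell$ and $|z|=r$, where $0<\delta<1$, we get
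\[
\|V*u(s)\|_\infty\le\frac{C(d)AM\delta^{d-1/2}}{\ell}+\frac{A\eps_0}{\delta\ell}+\frac{AM}r.
\]
Choose first $\delta$ and then $\eps_0$ so that the first two terms add up to at most $1/(4\ell)$. Multiplying by $\sqrt{s-t_0}$, we find $N\le\max\{1,N/2+AM\}$. Hence $N\le C$, and \eqref{smooth} at time $t$ completes the proof.
\end{proof}

We fix $\eps_0<M/2$ so small that both lemmas apply. For a density $f$ of mass $M$, its \emph{concentration radius} $r(f)$ is the largest $r$ such that
\[
\sup_xf(B_r(x))=\eps_0/2.
\]
As in the concentration-compactness method of Lions \cite{L}, we shall rescale by this radius. The next lemma identifies the limits.

\begin{lemma}\label{lem:comp}
Let $V_n(z)=\lambda_nV(\lambda_nz)$, where either $\lambda_n\equiv1$, or $\lambda_n\to\infty$, or $\lambda_n\to0$. In these three cases put, respectively,
\begin{equation}\label{Vstar}
V_*=V,\qquad V_*(z)=\chi z/|z|^2,\qquad V_*=0.
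\end{equation}
Let $f_n\ge0$ have mass $M$ and satisfy, for some $\kappa\ge0$,
\[
\sup_nI(f_n)<\infty,\qquad\int f_n|\nabla\log f_n+V_n*f_n+\kappa x|^2\,dx\to0.
\]
Then a subsequence converges in $L^1_{loc}$ to a solution of $\nabla f=-f(V_**f+\kappa x)$ with $I(f)<\infty$.
\end{lemma}

\begin{proof}
Along a subsequence, $\sqrt{f_n}\to\sqrt f$ weakly in $H^1$ and strongly in $L^2_{loc}$. By the Sobolev inequality, $\sup_{n,x}f_n(B_\rho(x))\to0$ as $\rho\to0$. All the fields $V_n,V_*$ satisfy \eqref{V} with the same $A$. Hence, by \eqref{near}, the region $|z|<\rho$ contributes little to $V_n*f_n$ and $V_**f$, uniformly in $n$. The region $|z|>R$ contributes at most $AM/R$, and $V_n\to V_*$ uniformly on $\rho\le|z|\le R$. Therefore $V_n*f_n\to V_**f$ locally uniformly. It remains to pass to the weak limit in $2\nabla\sqrt{f_n}+\sqrt{f_n}(V_n*f_n+\kappa x)$.
\end{proof}

\section{Stationary and self-similar profiles}

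\begin{lemma}\label{lem:stat}
Let $V_*$ be one of the fields \eqref{Vstar}. Suppose that $f\ge0$ has mass $m>0$, that $I(f)<\infty$, and that $\nabla f=-f\,V_**f$. Then $f$ is positive and Lipschitz, and
\begin{equation}\label{poh}
2dm=\iint(x-y)\cdot V_*(x-y)\,ff.
\end{equation}
So the third case in \eqref{Vstar} is impossible, and $\chi m=2d$ in the second. Moreover,
\begin{equation}\label{tail}
f(x)=|x|^{-\chi m+o(1)}\quad\text{as } |x|\to\infty.
\end{equation}
In particular $\chi m\ge d$, and $\chi m>d$ if $W-\chi L$ is bounded.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:force}, $|\nabla f|\le Cf$. Hence $f>0$ and $\log f$ is Lipschitz. Being integrable, $f$ is then bounded and Lipschitz. To obtain \eqref{poh}, multiply the equation by $x\zeta(x/R)$ with a cut-off function $\zeta$, symmetrize the double integral, and let $R\to\infty$. The symmetrized integrand is bounded by \eqref{V}.

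If $V_*=V$, then $\log f+\Phi$ is constant, where
\[
\Phi(x)=\int\big(W(x-y)-W(y)\big)f(y)\,dy.
\]
Since $|L(x-y)-L(y)|\le L(x)+\log2$, inequality \eqref{Wlog} and dominated convergence give $\Phi(x)/\log|x|\to\chi m$. This is \eqref{tail}. The same argument applies in the logarithmic case, because $\log|x|$ and $L$ differ by a function in $L^1+L^\infty$.

As $f$ is integrable, $\chi m\ge d$. If $W-\chi L$ is bounded, then $\Phi\le\chi mL+C$. Thus $f\ge c\jp{x}^{-\chi m}$, and $\chi m>d$.
\end{proof}

One uniqueness result serves for spikes, for waves and for the critical profile.

\begin{prop}\label{prop:uniq}
Let $\eta(r)=\eta_0(r)+\kappa r^2$ be positive for $r>0$, where $\kappa\ge0$ and $\eta_0\ge0$ is bounded, continuous and nondecreasing. Put $Y(z)=\eta(|z|)z/|z|^2$. Let $f_0,f_1$ be positive, locally Lipschitz solutions of
\begin{equation}\label{Yeq}
\nabla f=-f\,Y*f
\end{equation}
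with mass $M$, finite Fisher information, and $f_i\le C\jp{x}^{-d-\delta}$ for some $\delta>0$. If $\kappa>0$, assume this bound for every $\delta$. Then $f_1$ is a translate of a mass-preserving dilation of $f_0$. If $\eta$ is not constant, $f_1$ is a translate of $f_0$.
\end{prop}

\begin{proof}
We have $Y=\nabla G(\log|z|)$, where $G'(\tau)=\eta(e^\tau)$. The function $G$ is convex and strictly increasing. The last assertion follows from the first one. Indeed, as in \eqref{poh}, $\iint\eta(|x-y|)f_if_i=2dM$, and this integral is strictly monotone under dilations unless $\eta$ is constant.

{\it Step 1. Dimension one.}
We start from an identity used by Calvez and Carrillo \cite{CC} for the logarithmic kernel. Integrating \eqref{Yeq} over $(x,\infty)$ and using the oddness of $Y$, we get
\[
f_i(x)=\iint_{z<x<y}Y(y-z)f_i(y)f_i(z)\,dydz.
\]
Let $X_i:(0,M)\to\R$ be the inverse of $x\mapsto\int_{-\infty}^xf_i$, so that $X_i'=1/f_i(X_i)$. Then
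\begin{equation}\label{oneD}
1=\iint_{0<a<s<b<M}Y\big(X_i(b)-X_i(a)\big)X_i'(s)\,da\,db,\qquad 0<s<M.
\end{equation}
The function $g=\log(X_1'/X_0')$ is integrable, since $\int f_i|\log f_i|<\infty$. For $a<b$ put
\[
\psi_{ab}(\theta)=G\Big(\log\int_a^bX_0'(s)e^{\theta g(s)}\,ds\Big).
\]
By the H\"older inequality and the properties of $G$, this function is strictly convex unless $g$ is constant on $(a,b)$. Multiplying \eqref{oneD} by $g(s)$ and integrating in $s$, we obtain
\[
\iint_{a<b}\psi_{ab}'(0)\,da\,db=\int_0^Mg\,ds=\iint_{a<b}\psi_{ab}'(1)\,da\,db.
\]
Hence $g$ is constant, which proves the claim for $d=1$.

{\it Step 2. Radial symmetry for $d\ge2$.}
We use an infinitesimal form of the continuous Steiner symmetrization of Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}. Let $f=f_i$ and fix a unit vector $e$. Let $\nu$ be the Lebesgue measure on $\{(x,h):0<h<f(x)\}$. For such $(x,h)$, let $J$ be the component of $\{f>h\}\cap(x+\R e)$ containing $x$, and let $c=c(x,h)$ be the $e$-coordinate of its midpoint.

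Since $f=h$ at both ends of $J$, we have $\int_J\partial_e\log f=0$. Equation \eqref{Yeq} and the oddness of $Y$ therefore give
\begin{equation}\label{steiner}
\begin{split}
0&=\int\arctan(c)\;e\cdot Y*f\,d\nu\\
&=\frac12\iint(\arctan c-\arctan c')\;e\cdot Y(x-x')\,d\nu\,d\nu'.
\end{split}
\end{equation}
These integrals converge absolutely because $d\ge2$.

Take intervals $J,J'$ on different lines, with $\beta=c-c'>0$. For $x\in J$ and $x'\in J'$, the quantity $e\cdot Y(x-x')$ is an odd function $y(\xi)$ of $\xi=(x-x')\cdot e$, positive for $\xi>0$. The variable $\xi-\beta$ is distributed with an even, compactly supported density $T$ which is nonincreasing on $(0,\infty)$. Thus
\[
\int_J\int_{J'}e\cdot Y(x-x')=\int_0^\infty y(\xi)\big(T(\xi-\beta)-T(\xi+\beta)\big)\,d\xi>0.
\]
So \eqref{steiner} forces $c$ to be constant $\nu$-almost everywhere, and $f$ is symmetric in a hyperplane orthogonal to $e$.

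Using the coordinate directions, we see that $f$ is even about some point. Every hyperplane of symmetry passes through this point, since otherwise $f$ would be periodic. Hence we may assume that $f_0$ and $f_1$ are radial.

{\it Step 3. A convex function.}
Let $\Psi(\tau,\tau')$ be the average of $G(\log|e^\tau e_1-e^{\tau'}\omega|)$ over $\omega\in S^{d-1}$. This function is symmetric, and it is $C^1$ for $\tau\ne\tau'$. We claim that it is convex on $\R^2$.

Write $\omega_1+i\omega_2=\rho e^{i\theta}$. The angle $\theta$ is uniformly distributed and independent of $\rho$. For complex $z,w$ with $|z|=e^\tau$, $|w|=e^{\tau'}$ and $\arg w-\arg z=\theta$,
\[
|e^\tau e_1-e^{\tau'}\omega|^2=|z-\rho w|^2+(1-\rho^2)|w|^2.
\]
For fixed $\rho$, the logarithm of the right-hand side is plurisubharmonic in $(z,w)\in\mathbb C^2$. This property is preserved by composition with a convex increasing function. The average of a plurisubharmonic function over the torus $|z|=e^\tau$, $|w|=e^{\tau'}$ is convex in $(\tau,\tau')$, see \cite{H}. Averaging in $\rho$ proves the claim.

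{\it Step 4. Uniqueness of radial solutions.}
For $0<s<M$, let $e^{\tau_i(s)}$ be the radius of the centered ball in which $f_i$ has mass $s$. Put
\[
q_i=1/\tau_i'=|S^{d-1}|\,e^{d\tau_i}f_i(e^{\tau_i}).
\]
Then $q_i(0+)=q_i(M-)=0$, and \eqref{Yeq} becomes
\begin{equation}\label{qeq}
q_i'(s)=d-\int_0^M\partial_1\Psi\big(\tau_i(s),\tau_i(s')\big)\,ds'.
\end{equation}
The integral of $|\partial_1\Psi|$ in \eqref{qeq} is at most $|x|\int|Y(x-y)|f_i(y)\,dy$ with $|x|=e^{\tau_i(s)}$. Treating the region $|x-y|<|x|/2$ separately, we bound this by $C(1+\kappa\jp{x}^2)$. So this integral, $q_i'$ and $\tau_i$ all belong to $L^2(0,M)$.

Since $\tau_j$ is monotone, $|q_i\tau_j|(s)\le\int_s^M|q_i'\tau_j|\to0$ as $s\to M$, and similarly as $s\to0$. Subtract the two equations \eqref{qeq}, multiply by $\tau_1-\tau_0$, integrate by parts and symmetrize. With $z_i=(\tau_i(s),\tau_i(s'))$ we obtain
\[
\int_0^M\frac{(q_1-q_0)^2}{q_0q_1}\,ds=-\frac12\iint\big(\nabla\Psi(z_1)-\nabla\Psi(z_0)\big)\cdot(z_1-z_0)\,dsds'\le0.
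\]
Hence $\tau_1-\tau_0$ is constant, that is, $f_1$ is a dilation of $f_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wave}, except for existence]
By Lemma \ref{lem:force}, $\nabla\log U+x/2$ is bounded. So $U$ is positive, locally Lipschitz, and $U\le Ce^{-|x|^2/8}$. Integrating \eqref{profile}, we get $\int xU\,dx=0$. Therefore $U$ solves \eqref{Yeq} with $\eta(r)=\chi+r^2/(2M)$. For $\chi\ge0$, uniqueness follows from Proposition \ref{prop:uniq}.

For $\chi<0$, let $g=U_1-U_0$ be the difference of two solutions. Then
\[
\int g\,(\log U_1-\log U_0)\,dx=|\chi|\iint\log|x-y|\,gg\le0,
\]
because $\int g\,dx=0$. Thus $g=0$. In both cases, radial symmetry follows from uniqueness.
\end{proof}

\section{Optimal $L^p$-decay of diffusion waves}

We recall the logarithmic Hardy--Littlewood--Sobolev inequality of Carlen and Loss \cite{CL} and Beckner \cite{B}. For $f\ge0$ of mass $\mu$, with finite entropy and finite logarithmic moment,
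\begin{equation}\label{HLS}
\int f\log f\,dx+\frac d\mu\iint\log|x-y|\,ff\ge\mu\log\mu-C(d)\mu.
\end{equation}
The sharp constant is attained at multiples of $Q$. By the Euler--Lagrange equation, $Q$ solves \eqref{Yeq} with $\eta\equiv2d/M$.

In the next two lemmas, $f\ge0$ has mass $M$, finite second moment and finite entropy, and the constants do not depend on $f$.

\begin{lemma}\label{lem:energy}
\leavevmode
\begin{itemize}
\item[i.] If $\chi M=2d$, then $E(f)\ge-C$. If $\chi M>2d$, then
\[
E(f)\ge c\iint L(x-y)\,ff-C.
\]
\item[ii.] Let $0<m\le M$, $\chi(M+m)>2d$ and $R>0$. There are $c,C>0$ such that
\[
f(B_R(0))\ge m\quad\text{implies}\quad E(f)\ge c\int Lf\,dx-C.
\]
\end{itemize}
\end{lemma}

\begin{proof}
In part i, we have $W\ge(2d/M+2c)L-C$ by \eqref{K3} or \eqref{Wlog}, with $c=0$ in the critical case and $c>0$ otherwise. It suffices to apply \eqref{HLS}.

For part ii, choose $0<\chi'<\chi$ and $d'>d$ with $\chi'(M+m)>2d'$. Let $m'=f(B_R(0))$, and let $g$ be the restriction of $f$ to $\{|x|\ge R\}$, of mass $\mu=M-m'$. We have $W\ge\chi'L-C$, and $L(x-y)\ge L(x)-C$ for $|y|\le R$. The entropy of $f$ in $B_R(0)$ is bounded below. Hence
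\[
E(f)\ge\int g\log g\,dx+\frac{\chi'}2\iint L(x-y)\,gg+\chi'm'\int Lg\,dx-C.
\]
Put $\theta=\min\{1,\chi'\mu/(2d)\}$. By \eqref{HLS}, the double integral term controls the fraction $\theta$ of the entropy. For the remaining fraction we use $\int g\log g\ge-d'\int Lg-C$, which follows from the Jensen inequality since $e^{-d'L}$ is integrable. Thus
\[
E(f)\ge\big(\chi'm'-(1-\theta)d'\big)\int Lg\,dx-C.
\]
The coefficient is at least $\chi'm$ if $\theta=1$, and at least $\frac12\chi'(M+m)-d'$ if $\theta<1$. Both numbers are positive.
\end{proof}

The following inequality replaces the smallness condition of \cite{KS}. It says that, at low energy, the attraction cannot cancel the diffusion.

\begin{lemma}\label{lem:gap}
Let $\chi M<2d$. There are $E_*\in\R$ and $c>0$ such that
\[
E(f)\le E_*\ \text{ and }\ I(f)<\infty\quad\text{imply}\quad D(f)\ge c\,I(f).
\]
\end{lemma}

\begin{proof}
By \eqref{ID}, it is enough to prove that $r(f)^2D(f)\ge c$. Otherwise there are $f_n$ with $E(f_n)\to-\infty$ and $r_n^2D(f_n)\to0$, where $r_n=r(f_n)$. After translations, $f_n(B_{r_n}(0))\ge\eps_0/4$.

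Pass to a subsequence along which $r_n$ has a limit in $[0,\infty]$. Put $\lambda_n=1$ if this limit is positive and finite, and $\lambda_n=r_n$ otherwise. By \eqref{ID}, the functions $\lambda_n^df_n(\lambda_n\,\cdot)$ satisfy the assumptions of Lemma \ref{lem:comp} with $\kappa=0$. Their limit has mass $m\in(0,M]$.

Since $\chi m\ne2d$, Lemma \ref{lem:stat} shows that $\lambda_n\equiv1$ and $\chi m\ge d$. It also shows, in view of \eqref{K3}, that $\chi M>d$. Hence $\chi(M+m')>2d$ for some $m'\in(0,m)$. For a suitable $R$ and all large $n$ we have $f_n(B_R(0))\ge m'$. By Lemma \ref{lem:energy}.ii, $E(f_n)$ is bounded below, which is a contradiction.
\end{proof}

There are data with $E(u_0)\le E_*$. Indeed, if $f$ is bounded and compactly supported, then by \eqref{Wlog}
\begin{equation}\label{spread}
E\big(\lambda^{-d}f(\cdot/\lambda)\big)=-\Big(dM-\frac{\chi M^2}2+o(1)\Big)\log\lambda\quad\text{as }\lambda\to\infty.
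\end{equation}

For $t\ge1$, we now introduce
\[
f_t(x)=t^{d/2}u(\sqrt t\,x,t),\quad w(t)=W(\sqrt t\,e_1),\quad W_t(z)=W(\sqrt t\,z)-w(t).
\]
The second moments of $f_t$ are bounded. As in \cite{CGYZ}, we combine the free energy with the second moment. Let
\begin{align*}
\F(t)&=\int f_t\log f_t\,dx+\frac12\iint W_t(x-y)\,f_tf_t+\frac14\int|x|^2f_t\,dx\\
&=E(u(t))+\frac{dM}2\log t-\frac{M^2}2w(t)+\frac{m_2(t)}{4t}.
\end{align*}
Identities \eqref{energy} and \eqref{virial} give, for almost every $t$,
\begin{equation}\label{Fder}
t\F'(t)=-\D(t)+\mathcal R(t),
\end{equation}
where
\begin{align*}
\D(t)&=t\int u\Big|v-\frac x{2t}\Big|^2dx=\int f_t\Big|\nabla\log f_t+\nabla W_t*f_t+\frac x2\Big|^2dx,\\
\mathcal R(t)&=\frac14\iint(x-y)\cdot V(x-y)\,uu-\frac{M^2}2\,tw'(t).
\end{align*}
The remainder $\mathcal R$ is bounded by \eqref{V}.

\begin{prop}\label{prop:decay}
Let $\chi M<2d$, and suppose that $E(u(t_0))\le E_*$ for some $t_0\ge0$. Then $\F(t)$, $\|f_t\|_\infty$ and $[f_t]$ are bounded for large $t$. In particular, $\|u(t)\|_p\le Ct^{-\frac d2(1-\frac1p)}$ for all $p\in[1,\infty]$.
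\end{prop}

\begin{proof}
Fix $\chi'>\max\{\chi,0\}$ with $\chi'M<2d$. The number
\[
L(\sqrt t\,z)-L(\sqrt t\,e_1)=\frac12\log\frac{1+t|z|^2}{1+t}
\]
lies between $0$ and $\log|z|$. Hence \eqref{Wlog} gives
\begin{equation}\label{Wt}
\chi'\log|z|-C(1+\log_+|z|)\le W_t(z)\le C\big(1+\big|\log|z|\big|\big).
\end{equation}
Let $H(t)=\int f_t\log f_t\,dx$. The bound on second moments implies $H\ge-C$. Together with \eqref{HLS} and \eqref{Wt}, it also implies
\begin{equation}\label{FH}
\Big(1-\frac{\chi'M}{2d}\Big)H(t)-C\le\F(t)\le C(1+|H(t)|).
\end{equation}
By Lemma \ref{lem:gap}, for almost every $t\ge\max\{t_0,1\}$,
\begin{equation}\label{DI}
\D(t)\ge\frac t2D(u(t))-\frac{m_2(t)}{4t}\ge c\,I(f_t)-C.
\end{equation}
The logarithmic Sobolev inequality gives $H(t)\le C(1+I(f_t))$. So \eqref{Fder} yields $t\F'\le-c\F+C$, and $\F$ is bounded above. By \eqref{FH}, both $\F$ and $H$ are bounded.

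Consequently, the functions $f_t$ are uniformly integrable. Thus there is $\rho\in(0,1/2)$ such that, for large $t$ and $s\in[t/2,t]$, the mass of $u(s)$ in every ball of radius $\rho\sqrt t$ is at most $\eps_0$. Lemma \ref{lem:reg} with $r=\rho\sqrt t$ completes the proof.
\end{proof}

\section{Convergence to the self-similar profile}

\begin{prop}\label{prop:wave}
Under the assumptions of Proposition \ref{prop:decay}, equation \eqref{profile} has a solution $U$ with mass $M$ and $I(U)<\infty$, and $f_t\to U$ in $L^1\cap L^\infty$ as $t\to\infty$. Equivalently, \eqref{wave} holds.
\end{prop}

\begin{proof}
By Proposition \ref{prop:decay} and the moment bound, the family of $f_t$ with large $t$ is relatively compact in $L^1\cap L^\infty$. Since $\|u(t)\|_\infty\to0$, assumption \eqref{K2} gives
\[
\iint(x-y)\cdot V(x-y)\,uu\to\chi M^2,\qquad tw'(t)\to\frac\chi2.
\]
Therefore $\mathcal R(t)\to0$, and $m_2(t)/t\to2dM-\chi M^2$ by \eqref{virial}. Moreover, $W_t(z)\to\chi\log|z|$ locally uniformly in $z\ne0$. Using \eqref{Wt}, we obtain $\F(t)=\F_0(f_t)+o(1)$, where
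\[
\F_0(f)=\int f\log f\,dx+\frac\chi2\iint\log|x-y|\,ff+\frac{2dM-\chi M^2}4.
\]
This functional is continuous in $L^1$ on sets of uniformly bounded densities with bounded second moments.

Below, we disregard the null set of times at which \eqref{Fder} or \eqref{DI} fails. Suppose that $s_n\to\infty$ and $\D(s_n)\to0$. Such sequences exist, by \eqref{Fder} and the boundedness of $\F$. By \eqref{DI}, we may apply Lemma \ref{lem:comp} with $\lambda_n=\sqrt{s_n}$ and $\kappa=1/2$. So every limit point of $f_{s_n}$ solves \eqref{profile} and has mass $M$. This gives the existence of $U$. By the uniqueness already proved,
\begin{equation}\label{good}
\D(s_n)\to0\quad\text{implies}\quad f_{s_n}\to U\ \text{ and }\ \F(s_n)\to\F_0(U).
\end{equation}

It follows that for each $\delta>0$ there is $c>0$ such that, for large $t$, we have $t\F'(t)\le-c$ whenever $|\F(t)-\F_0(U)|\ge\delta$. If $\F(t)<\F_0(U)-\delta$ at a large time, then $\F\to-\infty$, which is impossible. Similarly, $\F$ must eventually enter the region $\F\le\F_0(U)+\delta$, and it cannot leave it. Hence $\F(t)\to\F_0(U)$, and \eqref{Fder} gives
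\[
\int_t^{2t}\D(s)\,\frac{ds}s\to0\quad\text{as } t\to\infty.
\]

Now let $t_n\to\infty$ be arbitrary, and choose $s_n\in[t_n,2t_n]$ with $\D(s_n)\to0$. The equation satisfied by $f_t$ shows that, for $\varphi\in C_c^\infty(\R^d)$,
\[
\Big|\int\varphi\,(f_{s_n}-f_{t_n})\,dx\Big|\le\|\nabla\varphi\|_\infty\int_{t_n}^{2t_n}\sqrt{M\D(s)}\,\frac{ds}s\to0.
\]
By \eqref{good}, $f_{t_n}\to U$ weakly. By compactness, the convergence holds in $L^1\cap L^\infty$.
\end{proof}

Applying this proposition to $K=-\chi L$ and to a datum given by \eqref{spread}, we obtain the existence part of Theorem \ref{th:wave}.

\section{Formation of spikes}

\begin{prop}\label{prop:spike}
Suppose that $E(u(t))$ is bounded below. Then every sequence $t_n\to\infty$ has a subsequence along which either \eqref{spike} holds, or $\chi M=2d$ and \eqref{bubble} holds.
\end{prop}

\begin{proof}
{\it Step 1. A limit profile.}
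By \eqref{energy}, $\int_0^\infty D(u(t))\,dt<\infty$. The first equality in \eqref{virial} gives $(\sqrt{m_2})'\le\sqrt{D(u)}$, so $m_2(t)=o(t)$. Put $r_n=r(u(t_n))$. Since $m_2(t_n)\ge Mr_n^2/2$, we have $r_n^2=o(t_n)$. Since $u$ is uniformly bounded, $r_n\ge c>0$.

For $s\in[t_n-r_n^2,t_n]$ and every Lipschitz function $\varphi$,
\begin{equation}\label{slow}
\Big|\int\varphi\,\big(u(t_n)-u(s)\big)\,dx\Big|\le r_n\|\nabla\varphi\|_\infty\Big(M\int_{t_n/2}^\infty D(u(t))\,dt\Big)^{1/2},
\end{equation}
and the last factor tends to zero. Hence, for large $n$ and all such $s$, the mass of $u(s)$ in every ball of radius $r_n/2$ is at most $\eps_0$. We can also choose $s_n\in[t_n-r_n^2,t_n]$ with $r_n^2D(u(s_n))\to0$.

After passing to a subsequence, either $r_n$ is bounded and we put $\lambda_n=1$, or $r_n\to\infty$ and we put $\lambda_n=r_n$. Choose $a_n$ so that $u(t_n)$ has mass at least $\eps_0/4$ in $B_{r_n}(a_n)$, and let
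\[
g_n=\lambda_n^d\,u(a_n+\lambda_n\,\cdot\,,t_n),\qquad h_n=\lambda_n^d\,u(a_n+\lambda_n\,\cdot\,,s_n).
\]
By Lemma \ref{lem:reg}, $\|g_n\|_\infty+[g_n]\le C$. So, along a subsequence, $g_n\to f$ locally uniformly, where $f$ has mass $m\in(0,M]$. By \eqref{slow}, $h_n\to f$ weakly. By \eqref{ID} and Lemma \ref{lem:comp} applied to $h_n$, we have $I(f)<\infty$ and $\nabla f=-f\,V_**f$.

It remains to prove that $m=M$ and to identify $f$. Once $m=M$, the convergence $g_n\to f$ holds in $L^1$, and then in $L^\infty$ by the H\"older bound.

{\it Step 2. The case of bounded $r_n$.}
Here $V_*=V$, and $\chi m\ge d$ by Lemma \ref{lem:stat}. Suppose that $m<M$. Then $\chi(M+m')>2d$ for some $m'\in(0,m)$, and $g_n(B_R(0))\ge m'$ for a suitable $R$ and all large $n$. Since $E(g_n)\le E(u_0)$, Lemma \ref{lem:energy}.ii gives $\int Lg_n\,dx\le C$. So the sequence $g_n$ is tight, which contradicts $m<M$. Thus $f\in\St_M$ and \eqref{spike} holds.

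{\it Step 3. The case $r_n\to\infty$.}
Here $\chi m=2d$ by Lemma \ref{lem:stat}, so $\chi M\ge2d$. By the definition of $r_n$,
\[
\iint L(x-y)\,u(t_n)u(t_n)\ge\frac{M^2}2\log r_n\to\infty.
\]
Hence Lemma \ref{lem:energy}.i excludes $\chi M>2d$. Therefore $m=M$ and $\chi M=2d$.

By \eqref{tail}, Proposition \ref{prop:uniq} with $\eta\equiv\chi$ applies to $f$ and $Q$. So $f$ is a translate of a dilation of $Q$. (This classification is known, see \cite{ChLi,Xu}.) Adjusting $a_n$ and $\lambda_n$, we obtain \eqref{bubble}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:crit}]
If $E(u(t))$ is bounded below, we apply Proposition \ref{prop:spike}. By Lemma \ref{lem:energy}.i, this covers all solutions with $\chi M\ge2d$. In the remaining case, $\chi M<2d$ and $E(u(t))\to-\infty$, so Proposition \ref{prop:wave} gives \eqref{wave}. Properties \eqref{wave} and \eqref{spike} exclude each other, because $\|u(t)\|_\infty\to0$ under the first one.
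\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mass}]
If $\chi M\le d$, then $\St_M$ is empty by Lemma \ref{lem:stat} and \eqref{K3}. So parts i and ii follow from Theorem \ref{th:main}. The first statement of part iii follows from Proposition \ref{prop:wave} and \eqref{spread}.

For the second statement, take $K_N=-\chi L-N\min\{|x|,1\}$ with $N\ge0$. The corresponding free energy is
\[
E_N=E_0+\frac N2P,\qquad\text{where }\ P(f)=\iint\min\{|x-y|,1\}\,ff.
\]
Since $\chi M>d$, we can fix $m\in(0,M)$ with $\chi(M+m)>2d$. If $P(f)\le M(M-m)$, then some unit ball contains mass at least $m$. In that case Lemma \ref{lem:energy}.ii for the kernel $K_0$ gives $E_0(f)\ge-C_0$, with $C_0$ independent of $N$.

Choose $u_0$ supported in a small ball, so that $P(u_0)<M(M-m)$. If $P(u(t))=M(M-m)$ at some time, then
\[
\frac N2M(M-m)-C_0\le E_N(u(t))\le E_0(u_0)+\frac N2P(u_0),
\]
which is false for large $N$. By continuity, $P(u(t))<M(M-m)$ for all $t$. Hence $u$ does not decay, and it forms a spike by Theorem \ref{th:main}.
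\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mono}]
The function $\eta$ increases from $\eta(0+)=0$ to $\chi$. By \eqref{poh}, every $S\in\St_M$ satisfies
\[
2dM=\iint\eta(|x-y|)\,SS<\chi M^2.
\]
So $\St_M$ is empty for $\chi M\le2d$. Part i now follows from Theorem \ref{th:main}. Part ii follows from Theorem \ref{th:crit}, if we let $a(t)$ be a maximum point of $u(t)$ and define $\lambda(t)$ by $\lambda(t)^d\|u(t)\|_\infty=Q(0)$.

If $\chi M>2d$, then $\St_M$ is nonempty by Theorem \ref{th:mass}. By \eqref{tail} and Proposition \ref{prop:uniq}, its elements are translates of one function $S$. This function is radial by Step 2 of the proof of that proposition if $d\ge2$. If $d=1$, its reflection is one of its translates, so it is even after a translation. Thus \eqref{spike} shows that the distance in $L^1\cap L^\infty$ from $u(t)$ to the translates of $S$ tends to zero, which is part iii.
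\end{proof}

\end{document}
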